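# A larger secrecy region for multiple access channels with causal state, and capacity for less noisy channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a new strong-secrecy inner bound for the multiple access wiretap channel whose state is known causally to the encoders. Each encoder may describe its own past codewords together with the past states, which answers an open problem of Chen, Oechtering, Skoglund and Luo. The bound contains their region, after two necessary corrections to that region. It can equal a nonzero capacity region on a channel where theirs is $\{(0,0)\}$. With a matching converse, it gives the secrecy capacity of every less noisy wiretap channel with causal state at the encoder only, and the capacity regions of two classes of two-sender channels.

## 1. Model and previous results

Alphabets are finite and logarithms are binary. The states are i.i.d. with law $P_S$, and the memoryless channel is $W(y,z|x_1,x_2,s)$. Sender $j\in\{1,2\}$ chooses its $i$-th input from its uniform message $M_j$ of rate $R_j$, its private randomness, and $S^i$. The senders share no randomness. Bob must decode from $Y^n$ with vanishing error, and Eve's output must satisfy $I(M_1,M_2;Z^n)\to0$. The capacity region is the closure of the achievable rates.

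We also allow a non-secret common message $M_0$ of rate $R_0$, known to both senders and decoded by Bob. Secrecy then means $I(M_1,M_2;Z^n|M_0)\to0$. The main model of [1] is the case $R_0=0$.

A set used as a subscript denotes a sum of rates or a tuple of variables. We write $[x]^+=\max(x,0)$ and
$$\Delta(F|E)=I(F;Y|E)-I(F;Z|E).$$

To my knowledge, the best previous results are the following.

**Two senders.** The best inner bound is that of Chen, Oechtering, Skoglund and Luo [1, Theorem 2]. Its keys come from a description of the state alone. Without secrecy, describing past codewords as well is known to do better [6, 7]. Remark 6 of [1] leaves open how to do this securely, because the keys then depend on earlier messages.

**One sender.** Han and Sasaki [5], subsuming [2, 3, 4], start from the noncausal rate of [8, 9]:
$$\min\big\{I(T;Y)-I(T;S),\ \Delta(T|T')-[I(T';S)-I(T';Y)]^+\big\}.\tag{1}$$
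They show that it is causally achievable for $T=(A,V)$ and $T'=(A',V')$, where $A$ is independent of $S$, $A'$ is a function of $A$, $V'$ is a function of $V$, and *each of $V,V'$ is either $S$ or a constant*.

**Capacity.** For general degraded channels with the state unknown to Bob, only non-matching bounds were known. This holds for one sender [3, 4, 5] and for degraded message sets [1, Theorem 5].

## 2. New results

### 2.1 The inner bound

Index $0$ refers to variables held by both senders. A *test distribution* draws
$$A_0,\ A_1,\ A_2,\ S,\ X_1,\ X_2,\ V_0,\ V_1,\ V_2,\ (Y,Z)$$
in this order. The state $S\sim P_S$ is independent of the $A$'s, and $(Y,Z)$ is drawn from $W$. Every other variable has an arbitrary conditional law given its parents, which for $j=1,2$ are
$$\mathrm{pa}\,A_0=\emptyset,\qquad \mathrm{pa}\,A_j=A_0,\qquad \mathrm{pa}\,X_j=(A_0,A_j,S),$$
$$\mathrm{pa}\,V_0=(A_0,S),\qquad \mathrm{pa}\,V_j=(A_0,V_0,A_j,X_j,S).$$
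Thus the $A$'s are codewords chosen before the state, and the $V$'s are descriptions chosen after it.

For $j=0,1,2$, choose a function $A_j'$ of $A_j$ and a function $V_j'$ of $V_j$. These parts will be conceded to Eve. Put $T_j=(A_j,V_j)$, $T_j'=(A_j',V_j')$, $T=(T_0,T_1,T_2)$, $T'=(T_0',T_1',T_2')$, and
$$h_j=H(A_j|\mathrm{pa}\,A_j)+H(V_j|\mathrm{pa}\,V_j),\qquad h_j'=H(A_j'|\mathrm{pa}\,A_j)+H(V_j'|\mathrm{pa}\,V_j).$$
Note that $h_0=H(T_0|S)$. There are six *layers*, $\mathcal L=\{0',1',2',0,1,2\}$, with contents $G_{j'}=(T_0',T_j')$ and $G_j=(T_0,T_j)$.

**Theorem 1.** A nonnegative triple $(R_0,R_1,R_2)$ is in the capacity region if, for some test distribution, there are numbers $c_\ell\ge0$ $(\ell\in\mathcal L)$ satisfying the following conditions.

- **(E)** $c_{0'}+R_0\le h_0'$ and $c_{0'}+R_0+c_0=h_0$. For $j=1,2$, $c_{j'}\le h_j'$ and $c_{j'}+c_j+R_j\le h_j$.
- **(D)** $\sum_{\ell\notin K}c_\ell\ge H(T|G_K,Y)$ for every $K\subseteq\mathcal L$.
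- **(S)** $c_0+\sum_{j\in J}(c_j+R_j)\le H(T_0,T_J|T',Z)$ for every $J\subseteq\{1,2\}$.

Let $\mathcal R_{\rm new}$ be the closed convex hull of these rates with $R_0=0$. Two special cases have explicit forms.

**Corollary 1.** Suppose $k=I(T_0;S)-I(T_0;Z)\ge0$. Put
$$m_j=\min\{h_j,\ k+H(T_j|T_0,Z)\},\qquad m=\min\{m_1+m_2,\ k+H(T_1,T_2|T_0,Z)\},$$
$$d_j=H(T_j|T_0,T_{3-j},Y),\qquad d=H(T_1,T_2|T_0,Y)+[I(T_0;S)-I(T_0;Y)]^+.$$
Then $\mathcal R_{\rm new}$ contains all rate pairs with $R_j\le m_j-d_j$ and $R_1+R_2\le m-d$.

*Proof.* Take all primed variables constant, $c_{j'}=0$ and $c_0=h_0$. The conditions become $d_j\le c_j\le m_j-R_j$ and $d\le c_1+c_2\le m-R_1-R_2$. Since $d_1+d_2\le d$ and $m\le m_1+m_2$, they can be met with $c_1+c_2=d$. ∎

This is a secure version of the improved Lapidoth–Steinberg bound, as sought in [1, Remark 6]. Indeed, for constant $Z$ we have $m_j=h_j$ and $m=h_1+h_2$. For the distributions of [6, Theorem 2], our bounds on $R_J$ and on $R_1+R_2$ are then at least
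$$I(A_J;Y,V|A_0,A_{J^c})-I(A_J,S;V_J|V_0,V_{J^c},Y)\quad\text{and}\quad I(A;Y,V)-I(A,S;V|Y),$$
where $A,V$ are the full triples and $J^c=\{1,2\}\setminus J$. The rates in [6] obey these bounds, as one sees by subtracting the matching compression inequality from each channel inequality there.

**Corollary 2.** For one sender, the rate (1) is causally achievable for every law $P_SP_AP_{X|AS}P_{V|AS}$ and all functions $A'$ of $A$ and $V'$ of $V$ such that $V'-(A',S)-A$ is a Markov chain.

*Proof.* Use only the layers $1'$ and $1$. Then $h_1=H(T|S)$ and $h_1'=H(T'|S)$. Take $c_{1'}=\min\{H(T'|S),H(T'|Y)\}$ and $c_1=H(T|Y)-c_{1'}$. Condition (D) holds, and (E) and (S) give the two terms of (1). ∎

### 2.2 Capacity

The channel is *less noisy* if $I(F;Y)\ge I(F;Z)$ for every joint law with $F-(X_1,X_2,S)-(Y,Z)$. This includes every channel in which $Z$ is a degraded version of $Y$.

**Theorem 2.** Let the channel be less noisy.

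**(a)** With one sender, the secrecy capacity is
$$C=\max\Big[I(A,V;Y)-\max\{I(A,V;Z),\ I(V;S|A)\}\Big].$$
The maximum is over $A$ independent of $S$, functions $X=f(A,S)$, and kernels $P_{V|AS}$.

**(b)** If the two inputs lie in a finite abelian group and $W$ depends on them only through $X=X_1+X_2$, the capacity region is $\{R_1+R_2\le C\}$.

**(c)** Suppose sender 1 knows $(M_0,M_1)$ and the causal state, while $X_2^n$ is a function of $M_0$, as in the converse of [1, Theorem 5]. The capacity region is the union of the sets
$$R_1\le I(T;Y|U)-\mu,\qquad R_0+R_1\le I(U,T;Y)-\mu,$$
where $T=(A,V)$ and $\mu=\max\{I(T;Z|U),I(T;S|U)\}$. The union is over $(U,A)$ independent of $S$, functions $X_2=f_2(U)$ and $X_1=f_1(U,A,S)$, and kernels $P_{V|UAS}$.

It suffices to take $|\mathcal U|\le|\mathcal Y|+4$, $|\mathcal A|\le|\mathcal S||\mathcal X_1|+2$ and $|\mathcal V|\le|\mathcal S|+2$.

### 2.3 Strict improvement

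As printed, the region of [1, Theorem 2] contains unachievable points, so no valid bound can contain all of it. Section 5.1 proves this and defines a region $\mathcal R_{\rm old}$. It includes the rates delivered by all three coding schemes of [1], as well as the Han–Sasaki rates.

**Theorem 3.** For every channel, $\mathcal R_{\rm old}\subseteq\mathcal R_{\rm new}$. Moreover:

**(a)** There is a channel with $\mathcal R_{\rm old}=\{(0,0)\}$ for which $\mathcal R_{\rm new}$ is the capacity region $\{R_1+R_2\le1/3\}$.

**(b)** There is a degraded binary-input channel with $\mathcal R_{\rm old}\subseteq\{R_1+R_2\le0.9\}$ for which $\mathcal R_{\rm new}$ is the capacity region $\{R_1+R_2\le1\}$.

The capacity region of the general two-sender channel remains open.

## 3. Proof of Theorem 1

We never form explicit keys. Messages are hashes of a sender's entire history, so their dependence on earlier descriptions is accounted for in one entropy estimate.

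The proof borrows the random-binning method of Yassaee, Aref and Gohari [10] and the weak-to-strong conversion of Maurer and Wolf [11]. Treating all blocks jointly is in the spirit of [7]. Conceding a layer to Eve follows [8, 12].

### A hashing lemma

A *hash of rate $r>0$* is a random map into $\{0,1\}^l$, with $l\le nr$, under which any two distinct inputs collide with probability at most $2^{-l}$. Hash maps are independent of each other and of the sources. All entropies below are conditioned on them. The *deficiency* of a bit string $\Phi$ given $O$ is its length minus $H(\Phi|O)$.

The following is a form of the leftover hash lemma for several sources (compare [10]).

**Lemma 1.** Take $n$ i.i.d. copies of $(F_1,\dots,F_p,O)$. Hash each $F_i^n$ at rate $r_i$, and let $\Phi$ be the list of hash values. Put $\gamma_K=r_K-H(F_K|O)$ for $K\subseteq\{1,\dots,p\}$.

(a) The deficiency of $\Phi$ given $O^n$ is at most $n\max_K\gamma_K+o(n)$.

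(b) If $\gamma_K<0$ for all nonempty $K$, the deficiency tends to $0$.

*Proof.* Let $\tilde F^n$ be a conditionally independent copy of $F^n$ given $O^n$. Then $-H(\Phi|O^n)$ is the expected logarithm of the probability, over $\tilde F^n$, that all hashes of $\tilde F^n$ and $F^n$ agree.

Use Jensen's inequality to move the average over hash maps inside the logarithm. Split according to the set $K$ of indices with $\tilde F_i^n=F_i^n$. This gives
$$\text{deficiency}\le \mathbb E\log\sum_K2^{nr_K}P(F_K^n|O^n).$$
The term $K=\emptyset$ equals $1$. For any $\zeta>0$, Hoeffding's inequality shows that every term is at most $2^{n(\gamma_K+\zeta)}$ outside an event of exponentially small probability. On that event the logarithm is $O(n)$. Both claims follow. ∎

### Step 1: an ideal experiment

Put $t_{0'}=c_{0'}+R_0$, $t_j=c_j+R_j$ for $j=1,2$, and $t_\ell=c_\ell$ otherwise. Let $t=\sum_\ell t_\ell$. By (E), we can split $t_\ell=t_\ell^A+t_\ell^V$ into nonnegative parts so that, for $F\in\{A,V\}$ and $j=0,1,2$,
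$$t_{j'}^F\le H(F_j'|\mathrm{pa}\,F_j),\qquad t_{j'}^F+t_j^F\le H(F_j|\mathrm{pa}\,F_j).\tag{2}$$
To do so, split $t_{j'}$ first. The total room left for $t_j$ is then $h_j-t_{j'}\ge t_j$.

Fix $\delta\in(0,1)$ and an integer $B$, and let $n\to\infty$. Draw $N=nB$ i.i.d. letters from the test distribution, arranged in $B$ blocks of length $n$. For each layer $\ell$ and block $b$, define two arguments:

- The *$A$-argument* is $G_\ell$ in blocks $1,\dots,b-1$, together with the $A$-components of $G_\ell$ in block $b$.
- The *$V$-argument* is $G_\ell$ in blocks $1,\dots,b$.

Apply two hashes to the $F$-argument, a *seed hash* and a *message hash*. Their rates sum to $(1-\delta)t_\ell^F$ and are in the ratio $c_\ell:(t_\ell-c_\ell)$. Here a hash of rate $r$ is a uniformly random map into $\lfloor nr\rfloor$ bits, and hashes of rate zero are omitted.

Let $\Sigma$ list all seed values. Let $M_0,M_1,M_2$ list the message values of layers $0',1,2$ respectively, and put $M=(M_0,M_1,M_2)$. Then $M_j$ has $N(1-\delta)R_j-O(1)$ bits.

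Below, $\eta$ denotes any quantity of the form $Nt(\delta+1/B)+o(n)$. When applying Lemma 1, we regard the $i$-th letters of all $B$ blocks as one source letter.

### Step 2: the entropy of the hashes

Fix $\Lambda\subseteq\mathcal L$. For each $\ell\in\Lambda$, select in every block some hashes of layer $\ell$ with total rate $r_\ell\le t_\ell$. Let $O$ be any function of one letter. We claim that the selected hashes have deficiency, given $O^N$, at most
$$N\max_{K\subseteq\Lambda}\big[r_K-H(G_K|O)\big]+nt+o(n).\tag{3}$$

Consider any subset of the selected hashes. Let $\tau_\ell$ be the last block in which it contains a hash of layer $\ell$, with $\tau_\ell=0$ if there is none. Put $K_b=\{\ell:\tau_\ell>b\}$. The total rate of the subset is at most
$$\sum_\ell\tau_\ell r_\ell\le\sum_{b=1}^Br_{K_b}+t.$$
Its arguments determine $G_{K_b}$ in block $b$, for every $b$. Since blocks are independent, the conditional entropy of these arguments per source letter is at least $\sum_bH(G_{K_b}|O)$. Lemma 1(a) now gives (3).

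### Step 3: Bob and Eve

Apply (3) to all seed hashes, with $O=Y$. By (D),
$$H(\Sigma|Y^N)\ge N\min_K\Big[H(G_K|Y)+(1-\delta)\sum_{\ell\notin K}c_\ell\Big]-nt-o(n)\ge NH(T|Y)-\eta.$$
Since $(M,\Sigma)$ is a function of $T^N$, it follows that
$$H(M|Y^N,\Sigma)\le\eta.\tag{4}$$

Next apply (3) to all hashes of layers $0,1,2$, with $O=(T',Z)$. For nonempty $K\subseteq\{0,1,2\}$ we have $G_K=(T_0,T_{K\setminus\{0\}})$. Hence (S) makes the maximum in (3) zero, and these hashes have deficiency at most $\eta$. The remaining hashes, including $M_0$, are functions of $T'^N$. Therefore
$$I(M_1,M_2;Z^N|M_0,\Sigma)\le\eta.\tag{5}$$

### Step 4: causal simulation

Generate the ideal experiment block by block, in the order of Section 2.1. Consider the step that generates $F_j^n$ in some block, where $F\in\{A,V\}$. Let $\Pi$ be everything generated earlier. Let $\Phi$ be the hashes of the $F$-arguments of layers $j'$ and $j$ in this block.

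Given $\Pi$, the sequence $F_j^n$ has the product law determined by its parents, and the two arguments are equivalent to $F_j'^n$ and $F_j^n$. By (2), the factor $1-\delta$, and Lemma 1(b), the deficiency of $\Phi$ given $\Pi$ tends to zero.

The step can be carried out by drawing $\Phi$ from $P(\Phi|\Pi)$ and then $F_j^n$ from $P(F_j^n|\Phi,\Pi)$. Define the *real experiment* by drawing $\Phi$ uniformly instead. Keep the second kernel, with a fixed default output wherever it is undefined.

Apply Pinsker's inequality and the triangle inequality over the $6B$ steps. The total variation distance between the two experiments, averaged over the hash maps, tends to zero. All alphabets have size $2^{O(n)}$, so entropies differ by $o(n)$. Thus (4) and (5) also hold in the real experiment.

In the real experiment all hash values are uniform and independent of each other and of the states. They can therefore be drawn in advance, with $M$ as the messages and $\Sigma$ public.

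The kernels for $A_j,V_j$ involve only their parents, earlier values of $T_0,T_j$, and the hash values of layers $j',j$. The $A$'s are drawn before their block begins, the inputs are drawn symbol by symbol, and the $V$'s are drawn after the block ends. So this is a causal code, provided both senders make the same draws of $A_0$ and $V_0$. For now, give them independent shared randomness $\Omega$ for those draws.

### Step 5: removing the shared randomness

Let $\Phi_0$ list the hash values of layers $0'$ and $0$. By the equality in (E), in the real experiment $\Phi_0$ consists of $N(1-\delta)h_0-O(1)$ uniform bits independent of $S^N$. Hence $H(\Phi_0|S^N)\ge Nh_0-\eta$ in both experiments.

In the ideal experiment $\Phi_0$ is a function of $T_0^N$, and $H(T_0^N|S^N)=Nh_0$. Thus, in both experiments,
$$H(T_0^N|S^N,M,\Sigma)\le\eta.$$

Now $\Omega$ is independent of $(S^N,M,\Sigma)$ and affects the outputs only through $T_0^N$. Therefore
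$$I(\Omega;Z^N|M,\Sigma)\le I(\Omega;T_0^N,S^N|M,\Sigma)\le H(T_0^N|S^N,M,\Sigma)\le\eta.$$
With (4), (5) and the chain rule, this gives
$$H(M|Y^N,\Sigma,\Omega)+I(M_1,M_2;Z^N|M_0,\Sigma,\Omega)\le3\eta.$$

Fix values of $\Sigma$, $\Omega$ and the hash maps that do at least as well as the average. Given $\varepsilon>0$, take $\delta$ small, $B$ large, and then $n$ large. We obtain a code with private randomness only, whose messages have $\nu_j\ge N(R_j-\varepsilon)$ bits, such that
$$H(M|Y^N)+I(M_1,M_2;Z^N|M_0)\le\varepsilon N.\tag{6}$$

### Step 6: vanishing error and strong secrecy

Messages with $R_j=0$ are empty and are ignored. Take $\varepsilon$ small and use the code (6) independently $q$ times. Apply an independent uniformly random permutation of $\{0,1\}^{q\nu_j}$ to each $M_j^q$. Cut the result into strings $(D_j,\tilde M_j,L_j)$, where $D_j$ and $L_j$ each have $\lceil2\varepsilon Nq\rceil$ bits. All these strings are exactly uniform and independent. A truncated random permutation is a hash in our sense.

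Let $q\to\infty$. Each $D_j$ has rate larger than $H(M|Y^N)$. So Bob recovers $M^q$ from the $D_j$'s and his outputs with vanishing error. This is the Slepian–Wolf theorem, whose random-binning proof [13] uses only the collision bound.

By (6), $H(M_J|M_0,Z^N)\ge\nu_J-\varepsilon N$ for $J\subseteq\{1,2\}$. The hash $(D_j,\tilde M_j)$ has rate $\nu_j-2\varepsilon N$. By Lemma 1(b), $(D_1,\tilde M_1,D_2,\tilde M_2)$ has vanishing deficiency given $(M_0^q,Z^{Nq})$.

Now treat the $\tilde M_j$ as messages and $L_1,L_2$ as private randomness, and let the senders invert the permutations. Fix the permutations, the $D_j$'s and $L_0$ so that error probability plus leakage is at most its average. Both tend to zero, and the rates are at least $R_j-5\varepsilon-o(1)$. Other blocklengths are handled by padding. Letting $\varepsilon\to0$ proves Theorem 1. ∎

## 4. Proof of Theorem 2

We prove (c) first.

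**Achievability.** Append to $U$ an independent component that affects nothing else, so that $H(U)\ge R_0$. In Theorem 1 take $A_0=A_0'=U$, $A_1=A$, $V_1=V$, and all other auxiliaries constant. Put
$$c_{0'}=H(U)-R_0,\qquad c_1=\max\{H(T|U,Y),\ H(U,T|Y)-c_{0'}\},$$
and set the other $c_\ell$ to zero.

Condition (D) holds. Conditions (E) and (S) reduce to
$$c_1+R_1\le\min\{H(T|U,S),H(T|U,Z)\},$$
which is the stated region. Since $V_0$ is constant, the $A_0$-sequences of the final code are functions of the common message. So is sender 2's input.

**Converse.** Let $\Omega_1$ be sender 1's private randomness, which can be taken finite. Define
$$U_i=(M_0,Z^{i-1}),\quad A_i=(M_1,\Omega_1,S^{i-1}),\quad V_i=Y_{i+1}^n,\quad T_i=(A_i,V_i).$$
These combine the Csiszár–Körner and Gelfand–Pinsker identifications (see [13]). In this proof the subscript $i$ denotes time.

The pair $(U_i,A_i)$ is independent of $S_i$. The input $X_{2i}$ is a function of $U_i$, and $X_{1i}$ is a function of $(U_i,A_i,S_i)$. There is no feedback, so $(U_i,T_i)-(X_{1i},X_{2i},S_i)-(Y_i,Z_i)$ is a Markov chain. Write $\Delta_i$ for $\Delta$ at time $i$. By the less noisy assumption, $\Delta_i(F|E)\ge0$ whenever $E,F$ are functions of $(U_i,T_i)$.

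For any variable $E$ and any sequence $Q^n$, the Csiszár sum identity [13] states that
$$\sum_iI(Q^{i-1};Y_i|E,V_i)=\sum_iI(V_i;Q_i|E,Q^{i-1}).$$
Since $H(Y^n|E)=\sum_iH(Y_i|E,V_i)$, it yields
$$H(Y^n|E)=\sum_i\big[H(Y_i|E,Q^{i-1},V_i)+I(V_i;Q_i|E,Q^{i-1})\big].\tag{7}$$

We use (7) three times. First, with $Q=Z$ and $E=M_0$,
$$H(Y^n|M_0)=\sum_i[H(Y_i|U_i)-\Delta_i(V_i|U_i)]\le\sum_iH(Y_i|U_i).\tag{8}$$

Second, take $Q=Z$ and $E=(M_0,M_1)$, and add $I(M_1;Z^n|M_0)=\sum_iI(M_1;Z_i|U_i)$:
$$\begin{aligned}H(Y^n|M_0,M_1)+I(M_1;Z^n|M_0)&=\sum_i[H(Y_i|U_i)-\Delta_i(M_1,V_i|U_i)]\\&\ge\sum_i[H(Y_i|U_i)-\Delta_i(T_i|U_i)]\\&=\sum_i[H(Y_i|U_i,T_i)+I(T_i;Z_i|U_i)].\end{aligned}\tag{9}$$

Third, take $Q=S$ and $E=(M_0,M_1,\Omega_1)$. Given $(E,S^{i-1})$, the past $Z^{i-1}$ is independent of $(S_i,Y_i^n)$, so it can be added to the conditioning. Since $(U_i,A_i)$ is independent of $S_i$,
$$H(Y^n|M_0,M_1)\ge H(Y^n|E)=\sum_i[H(Y_i|U_i,T_i)+I(T_i;S_i|U_i)].\tag{10}$$

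Choose a uniform time index and include it in $U$. The resulting law has the form required in (c). By (9), (10) and secrecy,
$$H(Y^n|M_0,M_1)\ge n[H(Y|U,T)+\mu]-o(n).$$
Fano's inequality gives
$$nR_1\le H(Y^n|M_0)-H(Y^n|M_0,M_1)+o(n),$$
$$n(R_0+R_1)\le H(Y^n)-H(Y^n|M_0,M_1)+o(n).$$
Using (8) and $H(Y^n)\le nH(Y)$, we obtain both bounds of (c) up to $o(1)$.

**Cardinalities.** The bounds depend only on $H(Y)$, $H(Y|U)$, $H(Z|U)$, and the two differences
$$H(Y|U,T)-H(Z|U,T),\qquad H(Y|U,T)-H(S|U,T).$$
Apply Carathéodory's theorem three times:

1. Reduce $U$, preserving $P_Y$ and the other four quantities.
2. For each $u$, reduce $A$, preserving $P_{X_1|S,U=u}$ and the two differences.
3. For each $(u,a)$, reduce $V$, preserving $P_S$ and the two differences.

This gives the stated sizes. The region is therefore compact, which completes (c).

**Parts (a) and (b).** For (a), set $R_0=0$. A constant $U$ gives achievability. Conversely,
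$$\Delta(T|U)\le\Delta(U,T),\qquad I(T;Y|U)-I(T;S|U)\le I(U,T;Y)-I(U,T;S),$$
so $U$ can be absorbed into $A$.

For (b), merging the two senders gives $R_1+R_2\le C$. Either sender achieves $C$ while the other sends $0$, and time sharing gives the triangle. ∎

## 5. Proof of Theorem 3

### 5.1 The previous region

We refer to the arXiv version of [1]. Its region is the convex hull of pieces $\mathcal R_{ij}$, $1\le i,j\le3$, where $i$ indexes the coding scheme. Two corrections are needed.

**First correction.** The printed $\mathcal R_3$ omits the conditioning in Eve's terms. Let $S$ and $V$ be constant, and let $Y=Z=(X_1,X_2)$ with binary inputs. Take independent uniform bits $U',U'',U_1,U_2$, and put
$$U=(U',U''),\qquad X_1=U'\oplus U_1,\qquad X_2=U''\oplus U_2.$$
Then $I(U_1,U_2;Z)=0$, and the printed $\mathcal R_{31}$ contains $(1,1)$, although $Y=Z$.

The proof in [1] obtains $\mathcal R_3$ by setting the key rates in $\mathcal R_1$ to zero. We use that version.

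**Second correction.** The printed $\mathcal R_{22}$ and its mirror image $\mathcal R_{23}$ lose part of the decoding constraint $\tilde R_1+\tilde R_2\le I(U_1,U_2;Y)$ of [1, Section V].

Let $H(S)=1/2$ and $Y=(X_1\oplus X_2,S)$. Let Eve see $X_1$, and see $X_2$ through an erasure channel with erasure probability $1/2$. With $U_j=X_j$ uniform, the printed $\mathcal R_{22}$ contains $(1/2,1/2)$. But every reliable and secure code satisfies, up to $o(n)$,
$$n(R_1+R_2)\le H(Y^n|Z^n)\le\tfrac n2+\tfrac12H(X_2^n|S^n),\qquad nR_1\le n-H(X_2^n|S^n).$$
The first bound uses the chain rule and the erasures. The second uses the independence of $X_2^n$ and $(M_1,X_1^n)$ given $S^n$. Hence $R_1+R_2\le1-R_1/2$, which excludes $(1/2,1/2)$. We restore the constraint.

**Definition of $\mathcal R_{\rm old}$.** For a law
$$P_SP_{V|S}P_UP_{U_1|U}P_{U_2|U}P_{X_1|UU_1S}P_{X_2|UU_2S}W,$$
put
$$a_j=I(U_j;Y|U,V,U_{3-j}),\qquad a_{12}=\min\{I(U_1,U_2;Y|U,V),\ I(U,V,U_1,U_2;Y)-I(V;S)\},$$
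$$e_J=I(U_J;Z|U,V),\qquad e=I(U_2;Z|U,V,U_1).$$
Here $J$ ranges over the nonempty subsets of $\{1,2\}$, and $a_J$ means $a_1$, $a_2$ or $a_{12}$. Consider three families of rate pairs.

- **(P1)** $R_J\le a_J-[e_J-k]^+$ for all $J$, where $k=[I(V;Y)-I(V;U,Z)]^+$. If $U$ is constant and $V=S$, the value $k=H(S|Z)$ is also allowed.
- **(P2)** $R_1\le k=[I(V;Y)-I(V;U,U_1,Z)]^+$, and the numbers $r_1=R_1$ and $r_2=R_2+[e-k+R_1]^+$ satisfy $r_J\le a_J$ for all $J$.
- **(P3)** $U$ is constant and $V=S$. There are $\rho_1,\rho_2,\sigma\ge0$ with
$$\rho_1+\rho_2\ge H(S|U_1,U_2,Y),\qquad R_1+\sigma+\rho_1+\rho_2\le H(S|U_1,Z),$$
such that $q_1=R_1+\rho_1$ and $q_2=R_2+\max\{\rho_2,e-\sigma\}$ satisfy $q_J\le I(U_J;Y|U_{J^c})$ for all $J$.

Since $(U,U_1,U_2)$ is independent of $(S,V)$, we have $e_J\le I(U_J;Z|U,S)$ and $e\le I(U_2;Z|U,S,U_1)$. Thus (P1) contains $\mathcal R_{11}$ and $\mathcal R_{21}$ as printed, and (P2) contains $\mathcal R_{12}$ as printed. They also contain the zero-key versions, which form the corrected $\mathcal R_3$. Family (P3) is $\mathcal R_{22}$ with the restored constraint.

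Let $\mathcal R_{\rm old}$ be the closed convex hull of (P1)–(P3), the Han–Sasaki points $(R,0)$ with sender 2's input fixed, and the mirror images of all these.

### 5.2 Containment

Corollary 2 covers the Han–Sasaki points. For the other families take $A_0=A_0'=U$, $V_0=V$, $A_j=U_j$, and $V_1,V_2,A_2'$ constant. Take $A_1'$ constant in (P1), and $A_1'=U_1$ in (P2) and (P3). Then $h_0=H(U)+H(V|S)$ and $h_j=H(U_j|U)$.

**Families (P1) and (P2).** Choose $V_0'$ and $c_0$ according to three cases.

1. If $k=0$, take $V_0'=V$ and $c_0=0$.
2. If $k>0$ is given by the difference of mutual informations, take $V_0'$ constant and $c_0=H(V|Y)$. Append an irrelevant independent component to $U$ so that $c_0\le h_0$.
3. If $U$ is constant, $V=S$ and $k=H(S|Z)$ in (P1), take $V_0'$ constant and $c_0=0$.

Put $c_{0'}=h_0-c_0$. In every case $0\le c_{0'}\le h_0'$; in case 2 this uses $H(V|Y)\ge H(V|S)$. In every case also
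$$H(T_0|T',Z)=c_0+k.\tag{11}$$

In (P1), choose $r_j\in[R_j+[e_j-k]^+,\ a_j]$ with $r_1+r_2=a_{12}$. This is possible because $U_1,U_2$ are independent given $(U,V)$, which implies $e_1+e_2\le e_{\{1,2\}}$ and $a_{12}\le a_1+a_2$. In (P2), the $r_j$ are already defined.

Set $(c_{j'},c_j)=(0,h_j-r_j)$, except that in (P2) we set $(c_{1'},c_1)=(h_1-r_1,0)$. Then (E) holds.

By (11), condition (S) reduces to $R_J\le r_J+k-e_J$ in (P1). In (P2) it reduces to $R_1\le k$ and $R_1+R_2\le r_2+k-e$. All of these hold.

For (D), distinguish three kinds of sets $K$.

- For $K=\emptyset$, the condition is $r_1+r_2\le I(T;Y)-I(V;S)$, which holds.
- Suppose $K$ contains an unprimed layer, so that $G_K$ includes $T_0$. Let $J$ index the $U_j$'s not included in $G_K$. The left side of (D) is at least $\sum_{j\in J}(h_j-r_j)\ge H(U_J|U,V,U_{J^c},Y)$, as required.
- Suppose $K$ is nonempty and contains only primed layers. The preceding estimate needs an extra term $H(T_0|T_0',Y)$, which $c_0$ covers in cases 1 and 2. In case 3 all primed layers are trivial, so the condition is that for $K=\emptyset$.

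**Family (P3).** Take $V_0'$ constant and
$$c_{1'}=H(U_1)-q_1,\qquad c_1=\rho_1,\qquad c_2=H(U_2)-q_2+\rho_2,$$
with the other $c_\ell$ zero. Condition (E) is immediate.

Condition (D) follows from
$$c_{1'}\ge H(U_1|U_2,Y),\qquad c_2\ge H(U_2|U_1,Y),$$
$$c_1+c_2\ge H(S,U_2|U_1,Y),\qquad c_{1'}+c_1+c_2\ge H(S,U_1,U_2|Y).$$
Condition (S) follows from $c_1+R_1\le H(S|U_1,Z)$ and
$$c_1+R_1+c_2+R_2\le H(S|U_1,Z)+H(U_2)-e=H(S,U_2|U_1,Z).$$
This proves $\mathcal R_{\rm old}\subseteq\mathcal R_{\rm new}$.

### 5.3 Strictness

For every point generating $\mathcal R_{\rm old}$, there are a variable $A$ independent of $(S,V)$ and a function $A^\circ$ of $A$ such that
$$R_1+R_2\le I(A,V;Y)-I(V;S),\tag{12}$$
$$R_1+R_2\le\Delta(A|A^\circ,V)+[\Delta(V|A^\circ)]^+.\tag{13}$$

For the Han–Sasaki points this follows from (1). Otherwise take $A=(U,U_1,U_2)$, with $A^\circ=U$ in (P1) and $A^\circ=(U,U_1)$ in (P2) and (P3). Inequality (12) is then the decoding sum constraint.

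When $k$ is given by a difference of mutual informations, $k\le[\Delta(V|A^\circ)]^+$, which gives (13). In the remaining case of (P1), and in (P3), the constraints give $R_1+R_2\le\Delta(A,S|A^\circ)$, which also implies (13).

In both examples the state $S=(S_0,S_1)$ consists of two independent uniform bits.

**Example (a).** The inputs lie in $\{0,1\}^5$. At each use, the channel picks one of three modes uniformly and independently. It reveals the mode to Bob and Eve, but not to the senders.

| Mode | Bob sees | Eve sees |
|---|---|---|
| 1 | $(X_1,X_2)$ | $(X_1,X_2)$ |
| 2 | $S_0$ | $(S_0,S_1)$ |
| 3 | $S_1$ | nothing |

For auxiliary variables $E,F$,
$$3\Delta(F|E)=I(F;S_0|E)+I(F;S_1|E)-I(F;S|E)=I(S_0;S_1|E)-I(S_0;S_1|E,F).$$
Since $A$ is independent of $(S,V)$, we get $\Delta(A|A^\circ,V)=0$ and $\Delta(V|A^\circ)\le0$. By (13), $\mathcal R_{\rm old}=\{(0,0)\}$.

In Corollary 2, fix $X_2$, and take $A=A'=X_1$ uniform, $V=S$ and $V'=S_0\oplus S_1$. Disclosing this parity is one-way public discussion as in [12]. We have
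$$I(T;Y)-I(T;S)=\tfrac73-2=\tfrac13,\qquad\Delta(T|T')=\tfrac13,\qquad I(T';S)=1<\tfrac53=I(T';Y).$$
So $(1/3,0)\in\mathcal R_{\rm new}$, and by symmetry $(0,1/3)\in\mathcal R_{\rm new}$. Conversely,
$$n(R_1+R_2)\le H(Y^n|Z^n)+o(n)\le n/3+o(n).$$
This proves (a).

**Example (b).** This channel is modeled on an example without secrecy in [6]. The inputs are bits, and
$$X=X_1\oplus X_2,\qquad Y=(X,S_X),\qquad Z=X.$$
In Theorem 2 take $A=X$ uniform and $V=S_X$, a description that depends on the codeword. This achieves rate $1$. Since $H(Y|Z)\le1$, the capacity region is $\{R_1+R_2\le1\}$, and it equals $\mathcal R_{\rm new}$.

Now let $R=R_1+R_2$ satisfy (12) and (13). By degradedness, (13) implies $R\le I(A,V;Y|X)$. Include the input randomization in $A$. This can only increase that bound and (12), and it makes $X=f_A(S)$ deterministic.

Let $\pi_x$ be the probability that $f_A$ is the constant $x$. Let $\pi=1-\pi_0-\pi_1$ and $\alpha_x=I(V;S_x)$. Then
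$$R\le1-H(S_X|X,A,V)\le\pi+\pi_0\alpha_0+\pi_1\alpha_1.\tag{14}$$

An output $(x,b)$ can arise only from the two states with $S_x=b$. Two such pairs partition the state space only if they have the same $x$. Hence $H(Y|A=a)\ge3/2$ for nonconstant $f_a$. For $f_a\equiv x$ we have $H(Y|A=a)=1$ and $I(V;S|Y,A=a)\ge\alpha_{1-x}$.

The right side of (12) equals $I(A;Y)-I(V;S|A,Y)$, and $H(Y)\le H(X)+1$. Therefore
$$R\le H(X)-\pi/2-\pi_0\alpha_1-\pi_1\alpha_0.\tag{15}$$

Suppose $R>0.9$. By (15), $\pi<0.2$ and $H(X)>0.9$. The binary entropy of $0.3$ is less than $0.9$, so $0.3<P(X=x)<0.7$. It follows that $0.1<\pi_x<0.7$ for both values of $x$.

Now (14) forces $\alpha_0+\alpha_1>1$, and (15) then gives $R<0.9$, a contradiction. This proves (b). ∎
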